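\documentclass[reqno]{amsart}
\usepackage{amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Membranes with thin heavy inclusions: a short proof]
{Membranes with thin heavy inclusions:\\ a short proof of the spectral asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
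We give a short proof of Golovaty's asymptotic formulas for the eigenvalues
of a membrane whose density is of order $\eps^{-2}$ in the
$\eps$-neighbourhood of a closed curve. If the displacement of the inclusion
is measured in units of $\sqrt\eps$, the limit operator is self-adjoint and
the problem has a parity symmetry. One algebraic recursion then produces all
the series of eigenvalues, without Jordan chains or simplicity assumptions.
At finitely many exceptional branches a term of order $\eps^{3/2}$ has to be
added to the known formula. An example shows that this correction is necessary.
\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

A small part of an elastic body can govern its vibrations if that part is
heavy enough. The asymptotic theory of this effect began with the work of
S\'anchez-Palencia on masses concentrated near a point; see the book
\cite{SHSP} and the survey \cite{LP}. Masses concentrated near a curve were
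studied in \cite{GGLP}, and thin bands along the boundary in \cite{GLNP}. At
a critical contrast the two parts of such a system can resonate, and
eigenvalues then split at the rate of the square root of the small parameter.
This was found for a string with stiff-heavy and flexible-light parts in
\cite{BG}, and for the membrane considered here in \cite{G}. The limit
operator of \cite{G} has recently been studied on open-book
structures~\cite{GGP}.

Let $\Omega\subset\Real^2$ be a bounded smooth domain, cut by a smooth simple
closed curve $\gamma\subset\Omega$ into an inner part $\Omega_+$ and an outer
part $\Omega_-$. Near $\gamma$ we use the arc length $s$ and the signed
distance $r$, positive in $\Omega_+$. The area element is
$(1-r\kappa)\,ds\,dr$, where $\kappa(s)$ is the curvature. Put
$\omega_\eps=\{|r|<\eps\}$ and consider the problem
\begin{equation}\label{Problem}
\begin{gathered}
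 -\Delta u+au=\lambda\rho_\eps u\ \text{ in }\Omega,\qquad
 \ell u=0\ \text{ on }\partial\Omega,\\
 \rho_\eps=\rho\ \text{ in }\Omega\setminus\omega_\eps,\qquad
 \rho_\eps=\eps^{-2}q(r/\eps)\ \text{ in }\omega_\eps .
\end{gathered}
\end{equation}
Here $a,\rho\in C^\infty(\overline\Omega)$, $q\in C^\infty[-1,1]$, the
densities $\rho$ and $q$ are positive, and $\ell$ is a Dirichlet, Neumann or
smooth Robin boundary operator. Functions are real unless stated otherwise.
The operator $T_\eps=\rho_\eps^{-1}(-\Delta+a)$, defined on
$\{u\in W_2^2(\Omega)\colon\ell u=0\}$, is self-adjoint with compact resolvent
in $L_2(\rho_\eps,\Omega)$. We write $(\cdot,\cdot)_\eps$ for the scalar
product of this space.

Golovaty \cite{G} described the eigenvalues of $T_\eps$ that tend to an
eigenvalue $\lambda_0$ of the membrane clamped along $\gamma$, or of the
cross-section of the inclusion. His main result \cite[Theorem~5.4]{G} concerns
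the case when $\lambda_0$ is both. There is then an infinite series
$\lambda_0+\eps\nu+O(\eps^2)$, finitely many pairs
$\lambda_0\pm\eps^{1/2}\mu+\eps\nu+O(\eps^{3/2})$, and a further finite series
in integer powers of $\eps$. The other two cases are Theorems~4.4 and~6.1 of
\cite{G}. The proof, the only one we know of, first finds the Jordan structure
of a non-self-adjoint limit operator. It then builds five different matched
expansions, each with its own chain of solvability conditions.

We replace all of this by one construction. Write the displacement of the
inclusion as $\sqrt\eps\,w$. Both transmission conditions then couple the
membrane to the inclusion with the same small constant $t=\sqrt\eps$, so the
limit operator is an orthogonal sum (Sec.~\ref{SecLimit}). The problem becomes
one of ordinary degenerate perturbation theory, and only two coefficients have
to be computed (Sec.~\ref{SecReduction}). The unwanted half-integer powers are
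removed by the symmetry $(t,w)\mapsto(-t,-w)$. This gives the three theorems
of \cite{G} together, with multiplicities allowed (Theorem~\ref{Main} in
Sec.~\ref{SecAsymp}). The tools are classical: Bloch's recursion \cite{Bloch},
repeated as in Kato's reduction process \cite[\S II.2.3]{Kato}, and quasimodes.

Our statement corrects that of \cite{G} in two respects. First, some explicit
coefficients differ (Remark~\ref{RemCompare}). Second, if the two
integer-power series share a coefficient $\nu$, which can happen for finitely
many $\nu$ only, a term $\eps^{3/2}\tau$ may appear. Sec.~\ref{SecSharp} is a
supplement, not used in the proof of Theorem~\ref{Main}. It gives an upper
bound for the number of eigenvalues with given asymptotics, which the
quasimode argument of \cite{G} does not provide. It also shows that the
printed statement can fail at a shared $\nu$, and that Theorem~\ref{Main}
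yields it whenever it is true.

\section{The self-adjoint limit operator}\label{SecLimit}

Let $t=\sqrt\eps$, $n=r/\eps$ and $\omega=\gamma\times(-1,1)$. We call $(v,w)$
a \emph{smooth pair} if $v$ is smooth up to the boundary in each of
$\Omega_\pm$ and $w\in C^\infty(\overline\omega)$. We write $v^\pm$ for the
traces of $v$ on $\gamma$ from $\Omega_\pm$, and put $w^\pm=w(\cdot,\pm1)$ and
$[f]=f^+-f^-$. Let $E$ be the space of smooth pairs with $\ell v=0$. To
$z=(v,w)\in E$ we assign the function
\begin{equation*}
 I_\eps z=v\ \text{ in }\Omega\setminus\omega_\eps,\qquad
 I_\eps z=t\,w(s,r/\eps)\ \text{ in }\omega_\eps .
\end{equation*}
The factor $t$ is chosen so that
\begin{equation}\label{Isometry}
 (I_\eps z,I_\eps z')_\eps=(z,z')_\cL+O(\eps),\qquad
 \cL=L_2(\rho,\Omega)\oplus L_2(q,\omega).
\end{equation}

The expression $\rho_\eps^{-1}(-\Delta+a)$ acts on $v$ as
$\cA=\rho^{-1}(-\Delta+a)$, and on $w$ as
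\begin{equation*}
 \cB_\eps=q^{-1}\big(-J^{-1}\partial_nJ\partial_n
 -\eps^2J^{-1}\partial_sJ^{-1}\partial_s+\eps^2a(s,\eps n)\big),
 \qquad J=1-\eps n\kappa .
\end{equation*}
Fix $\lambda_0\in\Real$. We collect the equations and the transmission
conditions in one map:
\begin{multline*}
 D(t)(v,w)=\big((\cA-\lambda_0)v,\ (\cB_\eps-\lambda_0)w,\\
 v(s,\pm\eps)-t\,w^\pm,\ \ \partial_nw^\pm-t\,\partial_rv(s,\pm\eps)\big).
\end{multline*}
It takes $E$ into the space $F$ of collections $(f,g,\varphi^\pm,\psi^\pm)$,
where $(f,g)$ is a smooth pair and $\varphi^\pm,\psi^\pm\in C^\infty(\gamma)$.
We embed $E$ in $F$ by $(v,w)\mapsto(v,w,0,0)$. Then $I_\eps z$ solves
\eqref{Problem} if $D(t)z=(\lambda-\lambda_0)z$.

For each $z$, the function $D(t)z$ is smooth in $t$. The Taylor series
$\sum t^jD_j$ begins with
\begin{align*}
 D_0(v,w)&=\big((\cA-\lambda_0)v,\ (\cB_0-\lambda_0)w,\ v^\pm,\ \partial_nw^\pm\big),\\
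 D_1(v,w)&=\big(0,\ 0,\ -w^\pm,\ -\partial_rv^\pm\big),\\
 D_2(v,w)&=\big(0,\ q^{-1}\kappa\,\partial_nw,\ \pm\partial_rv^\pm,\ 0\big).
\end{align*}
The involution $S(f,g,\varphi^\pm,\psi^\pm)=(f,-g,\varphi^\pm,-\psi^\pm)$
satisfies
\begin{equation}\label{Parity}
 SD(t)S=D(-t).
\end{equation}

The limit operator is therefore $A\oplus B$, which is self-adjoint in $\cL$.
Here $A$ is $\cA$ with the conditions $\ell v=0$, $v^\pm=0$, and $B$ is
$\cB_0=-q^{-1}\partial_n^2$ with the conditions $\partial_nw^\pm=0$. Assume
from now on that $\lambda_0\in\sigma(A)\cup\sigma(B)$, and put
$\cV=\ker(A-\lambda_0)$, $K=\dim\cV$. If $\lambda_0\in\sigma(B)$, let
$\cY=C^\infty(\gamma)$ and let $y$ solve
\begin{equation}\label{SL}
 -y''=\lambda_0qy,\qquad y'(\pm1)=0,\qquad \int_{-1}^1qy^2\,dn=1;
\end{equation}
note that $y^\pm\neq0$. Otherwise put $\cY=\{0\}$ and $y=0$. In all cases
\begin{equation*}
 \cK:=\ker D_0=\{(V,b(s)y(n))\colon V\in\cV,\ b\in\cY\}.
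\end{equation*}
We write the elements of $\cK$ as $(V,b)$, and give $\cV$ and $\cY$ the scalar
products of $L_2(\rho,\Omega)$ and $L_2(\gamma)$.

Let $\fe(v,v')=\int_{\Omega\setminus\gamma}(\nabla v\cdot\nabla
v'+(a-\lambda_0\rho)vv')\,dx$, with the usual term on $\partial\Omega$ added in
the Robin case, and with $v,v'$ vanishing on $\partial\Omega$ in the Dirichlet
case. If $\ell v=0$, Green's formula reads
\begin{equation}\label{Green}
 \fe(v,v')=((\cA-\lambda_0)v,v')_\rho-\int_\gamma[v'\partial_rv]\,ds .
\end{equation}

\begin{lem}\label{LemFredholm}
We have $F=\cK\oplus\ran D_0$. The projection
$P(f,g,\varphi^\pm,\psi^\pm)=(V,b)$ onto $\cK$ is given by
\begin{equation}\label{P}
 (V,V')_\rho=(f,V')_\rho+\int_\gamma[\varphi\,\partial_rV']\,ds
 \ \ (V'\in\cV),\qquad b=\int_{-1}^1qgy\,dn+[y\psi].
\end{equation}
\end{lem}

\begin{proof}
The map \eqref{P} is the identity on $\cK$, and $PD_0=0$ by integration by
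parts. Take an element of $\ker P$. Subtracting a suitable $D_0z$, we may
assume that $\varphi^\pm=\psi^\pm=0$. Then $f\perp\cV$ and $g(s,\cdot)\perp y$
for all $s$, so the equations $(A-\lambda_0)v=f$ and $(B-\lambda_0)w=g$ are
solved by the reduced resolvents. The function $v$ is smooth by elliptic
regularity. So is $w$, because the ordinary differential operator $B$ does not
depend on $s$.
\end{proof}

\section{Reduction to the limit eigenspace}\label{SecReduction}

\subsection{The recursion}
The next lemma is the recursion of \cite{Bloch} in algebraic form. No
convergence is involved.

\begin{lem}\label{LemBloch}
Let $E\subset F$ be any vector spaces and $D(t)=\sum t^jD_j$ a formal series of
linear maps $E\to F$. Suppose that $F=\ker D_0\oplus\ran D_0$, and let $P$ be
the projection onto the first summand. There are unique formal series
\begin{equation*}
 U(t)=I+\sum_{j\ge1}t^jU_j\colon\ker D_0\to E,\qquad
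 \Lambda(t)=\sum_{j\ge1}t^j\Lambda_j\colon\ker D_0\to\ker D_0
\end{equation*}
such that $DU=U\Lambda$ and $PU_j=0$ for $j\ge1$. They satisfy
\begin{equation}\label{FirstTerms}
 \Lambda_1=PD_1,\qquad D_0U_1=\Lambda_1-D_1,\qquad \Lambda_2=P(D_2+D_1U_1).
\end{equation}
If $S$ is a linear involution of $F$ preserving $E$ and $SD(t)S=\pm D(-t)$,
then $S\Lambda(t)S=\pm\Lambda(-t)$.
\end{lem}

\begin{proof}
With $U_0=I$, the coefficient of $t^j$ in $DU=U\Lambda$ gives the equation
\begin{equation*}
 \Lambda_j-D_0U_j=\sum_{i=1}^jD_iU_{j-i}-\sum_{i=1}^{j-1}U_i\Lambda_{j-i}.
\end{equation*}
The right-hand side is known by induction. Its two components in
$\ker D_0\oplus\ran D_0$ determine $\Lambda_j$ and $D_0U_j$, and $PU_j=0$ then
determines $U_j$. The cases $j=1,2$ give \eqref{FirstTerms}. Under the last
hypothesis $S$ commutes with $P$, so the pair $SU(-t)S$, $\pm S\Lambda(-t)S$ is
also a solution. It coincides with $U,\Lambda$ by uniqueness.
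\end{proof}

\subsection{The first two coefficients}
We apply the lemma to the series $D(t)$ of Sec.~\ref{SecLimit}. Following
\cite{G}, introduce
\begin{equation*}
 \Psi\colon\cV\to\cY,\quad \Psi V=[y\,\partial_rV],\qquad
 H=\ran\Psi,\quad d=\dim H,\quad G=\Psi^*\Psi .
\end{equation*}
Substituting \eqref{P} in \eqref{FirstTerms}, we get
\begin{equation}\label{Lambda12}
 \Lambda_1=-\begin{pmatrix}0&\Psi^*\\ \Psi&0\end{pmatrix},\qquad
 U_1(V,b)=(v_b,w_V),\qquad
 \Lambda_2=\begin{pmatrix}L&0\\0&N\end{pmatrix}.
\end{equation}
Here $(v_b,w_V)\in E$ is the solution of
\begin{align*}
 (\cA-\lambda_0)v_b&=-\Psi^*b,& v_b^\pm&=y^\pm b,& v_b&\perp\cV,\\
 (\cB_0-\lambda_0)w_V&=-y\,\Psi V,& \partial_nw_V^\pm&=\partial_rV^\pm,&
 w_V(s,\cdot)&\perp y,
\end{align*}
and the operators $L$ and $N$ are given by
\begin{align*}
 (LV,V')_\rho&=\int_\gamma\big(\partial_rV^+\,\partial_rV'^+
   +\partial_rV^-\,\partial_rV'^--[w_V\,\partial_rV']\big)\,ds,\\
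 Nb&=\tfrac12[y^2]\,\kappa b-[y\,\partial_rv_b].
\end{align*}
Both are symmetric, because integration by parts and the orthogonality
conditions give
\begin{align*}
 \int_\gamma[w_V\,\partial_rV']\,ds
  &=\int_\omega(\partial_nw_V\,\partial_nw_{V'}-\lambda_0q\,w_Vw_{V'})\,ds\,dn,\\
 -\int_\gamma[y\,\partial_rv_b]\,b'\,ds&=\fe(v_b,v_{b'}).
\end{align*}
Let $L_0$ be the compression of $L$ to $\ker\Psi$, a space of dimension $K-d$.
Let $M$ be the compression of $N$ to $\cY\cap H^\perp$. We also fix a smooth
cut-off function $\chi(r)$, equal to $1$ near $\gamma$ and supported where the
coordinates $(s,r)$ are defined. The norm of $W_2^k$ is denoted by
$\|\cdot\|_k$.

\begin{lem}\label{LemM}
Let $\lambda_0\in\sigma(B)$. The closure of $M$ in $H^\perp\subset L_2(\gamma)$
is self-adjoint and bounded below, and has compact resolvent. Its
eigenfunctions are smooth, and
$\cY\cap H^\perp=\ker(M-\nu)\oplus\ran(M-\nu)$ for all $\nu\in\Real$.
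\end{lem}

\begin{proof}
Let $h$ be harmonic in $\Omega\setminus\gamma$, with $h^\pm=y^\pm b$ and $h=0$
on $\partial\Omega$. Put $N_0b=-[y\,\partial_rh]$. We use the classical facts
on harmonic extension and the Dirichlet-to-Neumann map
\cite[Ch.~7, \S11]{Taylor}: $\|h\|_k\le c_k\|b\|_k$ for $k\ge0$, and $N_0$ is a
non-negative elliptic pseudodifferential operator of order one, self-adjoint on
$W_2^1(\gamma)$.

The function $v_b-\chi h$ lies in $\dom A$. Its image under $A-\lambda_0$ and
its projection on $\cV$ are bounded in $W_2^k(\Omega\setminus\gamma)$ by
$c_k\|b\|_k$. Hence $\|v_b-\chi h\|_{k+2}\le c_k\|b\|_k$, and $N-N_0$ is bounded
in every $W_2^k(\gamma)$. Let $\Pi$ be the orthogonal projection onto
$H^\perp$. Since $N$ is symmetric and $H$ is spanned by finitely many smooth
functions, $\Pi N\Pi-N_0$ is also bounded in every $W_2^k(\gamma)$. This proves
the first assertion. By induction on $k$ it also shows that $b$ is smooth
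whenever $(\overline M-\nu)b$ is. The rest is the Fredholm alternative.
\end{proof}

\section{Asymptotics of eigenvalues}\label{SecAsymp}

We now apply Lemma~\ref{LemBloch} twice more.

The operator $\Lambda_1$ is symmetric and has finite rank, so $\cK$ is the
orthogonal sum of its eigenspaces $\cK_\mu$. Let $Q_\mu$ be the compression of
$\Lambda_2$ to $\cK_\mu$. By \eqref{Lambda12},
\begin{equation}\label{Kmu}
\begin{gathered}
 \cK_0=\ker\Psi\oplus(\cY\cap H^\perp),\qquad Q_0=L_0\oplus M,\\
 \cK_\mu=\{(V,-\mu^{-1}\Psi V)\colon GV=\mu^2V\}\quad\text{for }\mu\ne0 .
\end{gathered}
\end{equation}
Lemma~\ref{LemBloch} applies to the series
$D'=t^{-1}\Lambda-\mu=(\Lambda_1-\mu)+t\Lambda_2+\cdots$ on $\cK$. It gives
$D'U'=U'\Lambda'$ with $\Lambda'=tQ_\mu+\cdots$.

Let $\nu$ be an eigenvalue of $Q_\mu$ and $X=X_{\mu,\nu}$ its eigenspace. By
Lemma~\ref{LemM} and the symmetry of $Q_\mu$, we have $\dim X<\infty$ and
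$\cK_\mu=X\oplus\ran(Q_\mu-\nu)$. So Lemma~\ref{LemBloch} applies to
$D''=t^{-1}\Lambda'-\nu$ on $\cK_\mu$. It gives $D''U''=U''\Lambda''$ with
$\Lambda''=tC+\cdots$, for some operator $C=C_{\mu,\nu}$ in $X$.

Combining the three identities, we see that the series
$Z=UU'U''=I+tZ_1+\cdots\colon X\to E$ satisfies
\begin{equation}\label{Formal}
 D(t)Z(t)=Z(t)\big(t\mu+t^2\nu+t^3C+\cdots\big).
\end{equation}
We shall not compute $C$. For $\mu=0$, relation \eqref{Parity} and the last
part of Lemma~\ref{LemBloch} give in turn $SD'(t)S=-D'(-t)$,
$SD''(t)S=D''(-t)$ and $SCS=-C$. Therefore
\begin{equation}\label{Odd}
 C_{0,\nu}\text{ is off-diagonal on }
 X_{0,\nu}=\ker(L_0-\nu)\oplus\ker(M-\nu).
\end{equation}
In particular, $C_{0,\nu}=0$ if one of the two summands is trivial.

\begin{lem}\label{LemQuasi}
The operator $C$ is symmetric. There are linear maps
$R_\eps\colon X\to\dom T_\eps$ such that $\|R_\eps\xi-I_\eps\xi\|_\eps=O(t)$ and
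\begin{equation}\label{Quasi}
 \big\|(T_\eps-\lambda_0-t\mu-t^2\nu)R_\eps\xi-t^3R_\eps C\xi\big\|_\eps=O(t^4)
 \qquad\text{for all }\xi\in X .
\end{equation}
\end{lem}

\begin{proof}
Put $z_t(\xi)=\xi+\sum_{j=1}^4t^jZ_j\xi$. By \eqref{Formal} and Taylor's
formula,
\begin{equation*}
 D(t)z_t(\xi)=(t\mu+t^2\nu)z_t(\xi)+t^3z_t(C\xi)+t^4\zeta+O(t^5)
\end{equation*}
in every $C^k$-norm, for some $\zeta\in E$. The first two components of this
identity say that $I_\eps z_t$ satisfies \eqref{Quasi} piecewise. The remaining
components of the right-hand side are $O(t^5)$, since they vanish on
$E\subset F$. Thus $I_\eps z_t(\xi)$ and its normal derivative have jumps
$\alpha_\pm=O(t^5)$ and $\beta_\pm=O(t^4)$ at $r=\pm\eps$, where a jump is the
outer value minus the inner one. As in \cite{G}, we remove the jumps by
subtracting $(\alpha_\pm+(r\mp\eps)\beta_\pm)\chi(r)$ for $\pm r>\eps$. This
correction is $O(t^4)$ in $C^2$ and vanishes in $\omega_\eps$, so the resulting
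function $R_\eps\xi$ has the required properties.

By \eqref{Isometry} and \eqref{Quasi}, $(C\xi,\xi')_\cL$ is the limit of the
symmetric forms
$t^{-3}((T_\eps-\lambda_0-t\mu-t^2\nu)R_\eps\xi,R_\eps\xi')_\eps$. Hence $C$ is
symmetric.
\end{proof}

In the theorem, the eigenvalues of all operators are counted with multiplicity.

\begin{thm}\label{Main}
Let $\lambda_0\in\sigma(A)\cup\sigma(B)$. As $\eps\to0$, the operator $T_\eps$
has the following eigenvalues.
\begin{itemize}
\item[(i)] For each eigenvalue $\nu\notin\sigma(L_0)$ of $M$, an eigenvalue
 \[\lambda_0+\eps\nu+O(\eps^2).\]
 This series is infinite if $\lambda_0\in\sigma(B)$.
\item[(ii)] For each of the $d$ positive eigenvalues $\mu_j^2$ of $G$, two
 eigenvalues
 \[\lambda_0\pm\eps^{1/2}\mu_j+\eps\nu_j+O(\eps^{3/2}).\]
 The $\nu_j$ are the eigenvalues of the quadratic form
 \begin{equation}\label{nuj}
  \tfrac12(LV,V)_\rho+\tfrac12\mu_j^{-2}(N\Psi V,\Psi V)_{L_2(\gamma)}
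  \quad\text{on }\ker(G-\mu_j^2).
 \end{equation}
\item[(iii)] For each eigenvalue $\nu\notin\sigma(M)$ of $L_0$, an eigenvalue
 \[\lambda_0+\eps\nu+O(\eps^2).\]
 This series has at most $K-d$ members.
\item[(iv)] For each $\nu\in\sigma(L_0)\cap\sigma(M)$ and each eigenvalue
 $\tau$ of $C_{0,\nu}$, an eigenvalue
 \[\lambda_0+\eps\nu+\eps^{3/2}\tau+O(\eps^2).\]
\end{itemize}
For small $\eps$, any finite collection of these occupies distinct places in
the list of eigenvalues of $T_\eps$.
\end{thm}

\begin{proof}
Let $\tau$ be an eigenvalue of $C_{\mu,\nu}$ of multiplicity $m$, and put
$\hat\lambda=\lambda_0+t\mu+t^2\nu+t^3\tau$. By Lemma~\ref{LemQuasi} and
\eqref{Isometry}, the inequality
$\|(T_\eps-\hat\lambda)u\|_\eps\le ct^4\|u\|_\eps$ holds on the $m$-dimensional
space $R_\eps\ker(C-\tau)$. Hence $T_\eps$ has at least $m$ eigenvalues within
$ct^4$ of $\hat\lambda$. Indeed, otherwise some $u\ne0$ in that space would be
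orthogonal to all the corresponding eigenfunctions, and the spectral theorem
would give the opposite inequality. For different triples $(\mu,\nu,\tau)$
these intervals are disjoint when $t$ is small.

It remains to read off the cases from \eqref{Kmu}. The values $\mu=\pm\mu_j$
give (ii), since $V\mapsto2^{-1/2}(V,-\mu^{-1}\Psi V)$ is an isometry onto
$\cK_\mu$ that carries \eqref{nuj} to the form of $Q_\mu$. The value $\mu=0$
gives (i), (iii) and (iv), with $\tau=0$ in (i) and (iii) by \eqref{Odd}.
\end{proof}

\begin{rem}\label{RemCompare}
Theorems 4.4, 5.4 and 6.1 of \cite{G} correspond to $\lambda_0$ in
$\sigma(B)\setminus\sigma(A)$, $\sigma(A)\cap\sigma(B)$ and
$\sigma(A)\setminus\sigma(B)$. Case (iv) can occur only in the second of these,
and only if $K>d$. The operator $G$ is the Gram matrix $G_{\lambda_0}$ of
\cite{G}. For $b\perp H$ the equation for $v_b$ is homogeneous, so $M$ is the
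Dirichlet-to-Neumann operator $M_{\lambda_0}$ of \cite{G} on $H^\perp$, called
$N_{\lambda_0}$ there when $K=0$.

Three coefficient formulas need correction. Let $\lambda_0\in\sigma(B)$, and
let $y_*$ solve $-y_*''=\lambda_0qy_*$ with $y_*(-1)=0$, $y_*'(-1)=1$. For
$V\in\ker\Psi$ we have $w_V=y_*\partial_rV^-$ up to a term $b(s)y(n)$, whence
\begin{equation*}
 (L_0V,V)_\rho=\int_\gamma\Big(\Big(1-\frac{y_*(1)}{y_*'(1)}\Big)
 (\partial_rV^+)^2+(\partial_rV^-)^2\Big)ds .
\end{equation*}
In \cite{G} the first coefficient is $y_*(1)-y_*'(1)$. As a check, take
$\lambda_0=0$. Then $y_*=n+1$ and $T_\eps V=0$ for all $\eps$, and our formula
gives $L_0=0$, as it should. Next, the counterpart of \eqref{nuj} in \cite{G}
has the opposite sign in front of $L$ and lacks the curvature term of $N$.
Finally, the matrix $R$ of \cite[Sec.~6]{G} differs from $L$ by the sign of the
terms coming from $\Omega_+$.
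\end{rem}

\begin{rem}
Without the factor $t$ in $I_\eps$, the term $t\Lambda_1$ becomes
$-\left(\begin{smallmatrix}0&\Psi^*\\ \eps\Psi&0\end{smallmatrix}\right)$.
Its limit is nilpotent of rank $d$. This explains the $d$ Jordan chains found
in \cite{G}.
\end{rem}

\section{Sharpness of the asymptotics}\label{SecSharp}

\subsection{The number of eigenvalues with integer power asymptotics}
For $\nu\in\Real$, let $p(\nu)$ be the number of eigenvalues with the
asymptotics $\lambda_0+\eps\nu+O(\eps^2)$. Precisely, it is the supremum of all
$p$ such that, for some $\beta$ and all small $\eps$, the interval
\[\Sigma_\eps=\{\lambda\colon|\lambda-\lambda_0-\eps\nu|\le\beta\eps^2\}\]
contains at least $p$ eigenvalues of $T_\eps$. Modes that oscillate rapidly
along $\gamma$ may cross $\Sigma_\eps$, but we show that they move too fast to
stay there. The idea of averaging eigenvalue velocities over a parameter is
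taken from \cite{Hassell,CdV,Hillairet}.

\begin{prop}\label{PropCount}
We have $p(\nu)=\dim\ker C_{0,\nu}$, which is read as $0$ if
$\nu\notin\sigma(L_0)\cup\sigma(M)$. In particular,
$p(\nu)\le\dim\ker(M-\nu)+\dim\ker(L_0-\nu)$. Thus, beyond those accounted for
by $M$, at most $K-d$ eigenvalues have asymptotics of the form
$\lambda_0+\eps\nu+O(\eps^2)$.
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{Main}. Suppose that $\Sigma_\eps$ contains at
least $p\ge1$ eigenvalues for all small $\eps$. Below, $c$ and $c_1$ are
positive constants independent of~$\eps$.

\emph{Step 1: the velocity of an eigenvalue.}
For $u$ in the form domain of $T_\eps$, let $v$ be its pull-back to
$\Omega_\pm$ by $r\mapsto r\pm\eps\chi(r)$, and let $w=t^{-1}u(s,\eps n)$. The
only constraint on $\gamma$ is $v^\pm=tw^\pm$, so the pairs $(v,tw)$ fill a
space independent of $\eps$. The form of $T_\eps-\lambda$ is
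\begin{equation*}
 \fh_{\eps,\lambda}(u,u)=\fe_{\eps,\lambda}(v,v)+\int_\omega
 \big(w_n^2-\lambda qw^2+\eps^2(J^{-2}w_s^2+aw^2)\big)J\,ds\,dn,
\end{equation*}
where $w_n,w_s$ are partial derivatives, the coefficients of
$\fe_{\eps,\lambda}$ are smooth in $(\eps,\lambda)$, and
$\fe_{0,\lambda_0}=\fe$.

By the min-max principle, the ordered eigenvalues $\lambda_k(\eps)$ are locally
Lipschitz for $\eps>0$. Fix an $\eps$ at which all of them are differentiable.
Along a sequence $\eps'\to\eps$, orthonormal eigenfunctions $u_k(\eps')$
converge, weakly in the fixed space and strongly in $L_2$, to orthonormal
eigenfunctions $u_k$. Both $\fh_{\eps',\lambda_k(\eps')}$ and
$\fh_{\eps,\lambda_k(\eps)}$ vanish on the pair $(u_k(\eps'),u_k)$. Their
difference quotient gives
$\lambda_k'=(\partial_\eps\fh_{\eps,\lambda})(u_k,u_k)$, with $\lambda=\lambda_k$
and $(v,tw)$ held fixed.

Let $\lambda_k\in\Sigma_\eps$ and $u=u_k$. Then $u$ is bounded in
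$W_2^1(\Omega)$, and so $\|v\|_1$, $\|w\|_0$, $\|w_n\|_0$, $\eps\|w_s\|_0$ and
$\|w^\pm\|_0$ are bounded. In terms of $tw$, the first two terms under the
integral carry the factor $\eps^{-1}$, and the last two the factor $\eps$.
Adding $\fh_{\eps,\lambda}(u,u)=0$ to $\eps\,\partial_\eps\fh_{\eps,\lambda}(u,u)$,
we get
\begin{equation}\label{Velocity}
 \eps\lambda_k'=\fe(v,v)+2\eps^2\|w_s\|_0^2+O(\eps).
\end{equation}

The eigenvalue equation gives $\fe(v,\phi)=O(\eps)\|\phi\|_1$ for
$\phi\in\dom A$. Write $v=V+\hat v$ with $V\in\cV$ and $\hat v\perp\cV$, and
take $\phi=(A-\lambda_0)^{-1}\hat v$, using the reduced resolvent. By
\eqref{Green},
\[\|\hat v\|_\rho^2=\fe(\phi,v)+t\int_\gamma[w\,\partial_r\phi]\,ds
  =O(t)\|\hat v\|_\rho,\]
so $\|\hat v\|_0=O(t)$. Since $\fe(V,V)=0$, it follows that
\[\fe(v,v)=\fe(\hat v,\hat v)+2\fe(v,V)\ge\tfrac12\|\hat v\|_1^2-c\eps .\]
As $\hat v^+=tw^+$, the trace theorem and \eqref{Velocity} yield
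\begin{equation}\label{Coercive}
 \lambda_k'\ge c_1\big(\|w^+\|_{1/2}^2+\eps\|w_s\|_0^2\big)-c .
\end{equation}

\emph{Step 2: averaging.}
The form $\fh_{\eps,\lambda_0+1}$ is bounded below by
\[c_1\big(\|v\|_1^2+\|w_n\|_0^2+\eps^2\|w_s\|_0^2\big)
 -c\big(\|v\|_0^2+\|w\|_0^2\big).\]
Fourier expansion of $w$ shows that this is positive on a subspace of
codimension $O(1/\eps)$. So, for $\eps\in[\delta,2\delta]$, only indices
$k\le c/\delta$ can have $\lambda_k\in\Sigma_\eps$.

Put $f_k=\eps^{-2}(\lambda_k-\lambda_0-\eps\nu)$. The integral of $f_k'$ over
$\{\eps\in[\delta,2\delta]\colon|f_k|\le\beta\}$ is the increment of $f_k$
truncated at $\pm\beta$, and so is at most $2\beta$. Summing over $k$, we find a
point of differentiability $\eps\in[\delta,2\delta]$ at which
$\sum_{\lambda_k\in\Sigma_\eps}\eps^2f_k'\le c$. This sum has at least $p$
terms. They equal $\lambda_k'-\nu-2\eps f_k$ and are bounded below by
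\eqref{Coercive}, so the $p$ smallest of them are bounded above. Thus, along a
sequence $\eps\to0$, there are $p$ orthonormal eigenfunctions with eigenvalues
in $\Sigma_\eps$ and
\begin{equation}\label{Slow}
 \|w^+\|_{1/2}+t\|w_s\|_0\le c .
\end{equation}

\emph{Step 3: passage to the limit.}
For such an eigenfunction write $w=by+\hat w$, where
$b=\int_{-1}^1qwy\,dn$, and put $\psi=(B-\lambda_0)^{-1}\hat w$. The reduced
resolvent acts in $n$ only. Hence $\psi$, $\psi_n$, $t\psi_s$, $\psi^\pm$ and
$t\psi_s^\pm$ are bounded in $L_2$, and $\|t\psi^\pm\|_{1/2}=O(t^{1/2})$ by
interpolation. Extend $t\psi^\pm$ to a function $\phi$ supported near $\gamma$,
with $\|\phi\|_1=O(t^{1/2})$. Testing the eigenvalue equation with the pair
$(\phi,\psi)$, we obtain
\[\|\hat w\|_q^2=\int_\omega(w_n\psi_n-\lambda_0qw\psi)\,ds\,dn=O(t^{1/2}).\]
Since $\hat w_n$ is bounded, also $\hat w^+\to0$ in $L_2(\gamma)$. By
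\eqref{Slow}, the functions $y^+b=w^+-\hat w^+$ are precompact in
$L_2(\gamma)$. Recall that $v=V+O(t)$. So, along a subsequence, our $p$ pairs
$(v,w)$ converge in $\cL$ to orthonormal vectors in the closure of $\cK$.

By Lemma~\ref{LemM}, this closure has an orthonormal basis of eigenvectors
$\xi$ of the operators $C_{\mu,\nu'}$. Let $C_{\mu,\nu'}\xi=\tau\xi$ with
$(\mu,\nu',\tau)\ne(0,\nu,0)$. The point $\lambda_0+t\mu+t^2\nu'+t^3\tau$ is at
distance at least $c_1t^3$ from $\Sigma_\eps$, so \eqref{Quasi} gives
$(u,R_\eps\xi)_\eps=O(t)$. The $p$ limits are therefore orthogonal to all such
$\xi$, and lie in $\ker C_{0,\nu}$.
\end{proof}

\subsection{The term of order $\eps^{3/2}$ can occur}
Theorem 5.4(i) of \cite{G} asserts that $p(\nu)\ge1$ for every
$\nu\in\sigma(M)$ if the spectrum of $M$ is simple. By
Proposition~\ref{PropCount}, Theorem~\ref{Main} yields this conclusion whenever
it holds. It does not always hold.

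\begin{prop}
There is a problem \eqref{Problem} and a point
$\lambda_0\in\sigma(A)\cap\sigma(B)$ such that $M$ has simple spectrum and
$p(\nu)=0$ for some $\nu\in\sigma(M)$.
\end{prop}

\begin{proof}
Take $q=1$, $\lambda_0=\pi^2$ and $y=-\cos\pi n$. Let $j_1<j_2$ be the first
two positive zeros of the Bessel function $J_0$. Let $\Omega=\{|x|<j_2\}$, with
the Dirichlet condition, and $\gamma=\{|x|=j_1\}$. For $\alpha\in\Real$ and a
smooth $\phi$ supported in $|x|\le1$, put
\[V=e^{\alpha\phi}J_0(|x|),\qquad a_\alpha=\Delta V/V,\qquad
  a=a_\alpha+\lambda_0\rho .\]
The function $a_\alpha$ is smooth and equals $-1$ for $|x|\ge1$. Since $V$ has
no zeros in $\Omega_\pm$, its restrictions are the two ground states. So $K=2$,
the space $H$ consists of the constants, and $\ker\Psi=\Real V$. Also
$w_V=-\pi^{-1}\sin(\pi n)\,\partial_rV$, so $L_0$ is the number
\begin{equation}\label{ExL}
 2\int_\gamma(\partial_rV)^2\,ds\Big/\int_\Omega\rho V^2\,dx .
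\end{equation}
The operator $M=M_\alpha$ does not depend on $\rho$.

We first make its spectrum simple. For $\alpha=0$ its eigenfunctions are
$e^{\pm im\theta}$, $m\ge1$, where $\theta$ is the polar angle. By the Dirichlet
principle the eigenvalues increase strictly with $m$. Green's formula gives
\[((M_\alpha-M_0)b,b')=\int_{\Omega_+}(a_\alpha-a_0)\,v_b^\alpha v_{b'}^0\,dx .\]
This perturbation is bounded and analytic in $\alpha$, because $0$ stays a
simple Dirichlet eigenvalue of $-\Delta+a_\alpha$ in $\Omega_+$. The
eigenvalues of $M_\alpha$ can thus be arranged into analytic functions of
$\alpha$ \cite[Theorem~VII.3.9]{Kato}. Write $J_m$ for $J_m(|x|)$ and put
$f_m=e^{im\theta}J_m/J_0$. Then $\dv(J_0^2\nabla f_m)=0$ and
$\partial_\alpha a_\alpha|_{\alpha=0}=J_0^{-2}\dv(J_0^2\nabla\phi)$. So the
$m$-th double eigenvalue splits to first order if the off-diagonal element
\[\int_{\Omega_+}f_m^2\,\dv(J_0^2\nabla\phi)\,dx
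 =2\int_{\Omega_+}\phi\,J_0^2\,\nabla f_m\cdot\nabla f_m\,dx\]
is non-zero. The real-analytic function $\nabla f_m\cdot\nabla f_m$ (no complex
conjugation) is not identically zero, since $f_m$ has a pole along $\gamma$. By
Baire's theorem, one $\phi$ makes all these integrals non-zero. The analytic
branches are then pairwise different, and the spectrum is simple for all but
countably many $\alpha$. Fix such an $\alpha$.

Let $Mb=\nu b$ with $\nu>0$ and $b\neq0$. Choose a constant $\rho$ for which
\eqref{ExL} equals $\nu$. The functions $V$ and $v_b$ are linearly independent
in $\Omega_+$, so there is a small $g\in C_0^\infty(\Omega_+)$ with
$\int gV^2\,dx=0$ and $\int gVv_b\,dx\ne0$. The problem with coefficients
$\tilde\rho=\rho+g$, $\tilde a=a+\lambda_0g$ has the same $M$ and $L_0$.

Suppose that $C_{0,\nu}=0$ for both problems. Put $\lambda=\lambda_0+\eps\nu$,
$u=R_\eps(0,b)$ and $\tilde u=\tilde R_\eps(V,0)$, where a tilde refers to the
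second problem. By Green's formula and \eqref{Quasi},
\[\eps\nu\int gu\tilde u\,dx
 =\int\rho_\eps\,\tilde u\,(T_\eps-\lambda)u\,dx
 -\int\tilde\rho_\eps\,u\,(\tilde T_\eps-\lambda)\tilde u\,dx=O(t^4).\]
The map $Z_1-U_1=U_1'+U_1''$ takes values in $\cK$. So on the support of $g$ we
have $u=t(v_b+\mathrm{const}\cdot V)+O(t^2)$ and $\tilde u=V+O(t)$. The
left-hand side is then $t^3\nu\int gVv_b\,dx+O(t^4)$, a contradiction.

Hence $C_{0,\nu}\ne0$ for one of the two problems. It is a symmetric
off-diagonal $2\times2$ matrix, and is therefore invertible.
Proposition~\ref{PropCount} gives $p(\nu)=0$.
\end{proof}

\end{document}
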